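# An Elliptic Proof of Wang's Existence Theorem for the Minimal Surface System

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $\Omega\subset\mathbb R^n$ be a bounded convex $C^2$ domain of diameter $\delta$. M.-T. Wang proved that a map $\psi:\overline\Omega\to\mathbb R^m$ with $8n\delta\sup_\Omega|D^2\psi|+\sqrt2\sup_{\partial\Omega}|D\psi|<1$ has the same boundary values as a smooth minimal graph. His proof and its later extensions rely on mean curvature flow and the regularity theory of minimal submanifolds. We give a short proof, with the same constants, from the Schauder fixed point theorem and the textbook theory of linear scalar equations. The main point is that Wang's hypothesis keeps the differential of the solution within $1/(3\sqrt n)$ of a constant matrix. At that distance, the a priori estimates follow from the maximum principle and one elementary integral inequality.

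## 1 Introduction

The graph of a smooth map $f:\Omega\subset\mathbb R^n\to\mathbb R^m$ is minimal when

$$g^{ij}f_{ij}=0,\qquad (g^{ij})=(I+Df^TDf)^{-1}.\tag{1.1}$$

Indeed, the mean curvature vector is the normal part of $(0,g^{ij}f_{ij})$. For $m=1$, Jenkins and Serrin [6] solved the Dirichlet problem for (1.1) on mean convex domains. In higher codimension, Lawson and Osserman [8] found smooth data on a ball that admit no Lipschitz solution. Some restriction on the data is therefore needed, and Wang [15] found an explicit sufficient one.

**Theorem A** (Wang). *Let $\Omega\subset\mathbb R^n$ be a bounded convex $C^2$ domain of diameter $\delta$, and let $\psi:\overline\Omega\to\mathbb R^m$ be a $C^2$ map with*

$$8n\delta\sup_\Omega|D^2\psi|+\sqrt2\sup_{\partial\Omega}|D\psi|<1.\tag{1.2}$$

*Then (1.1) has a solution $f\in C^\infty(\Omega)$ with $f=\psi$ on $\partial\Omega$. It satisfies $|Df|<1$ and belongs to $C^{1,\gamma}(\overline\Omega)$ for every $\gamma\in(0,1)$. If $\partial\Omega$ and $\psi$ are $C^\infty$, then $f\in C^\infty(\overline\Omega)$.*

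The norms are those of [15]: $|D\psi|$ is the operator norm and $|D^2\psi|=\sup_{|v|=1}|D^2\psi(v,v)|$. Put $M=\sup_\Omega|D^2\psi|$. We use only the following consequence of (1.2):

$$8n\delta M\le1,\qquad \sqrt2\,|D\psi(x_0)|\le1\ \text{ at some point }x_0\in\overline\Omega.\tag{1.3}$$

Wang deforms the graph of $\psi$ by mean curvature flow. He bounds the gradient with a barrier and Hamilton's tensor maximum principle. He then excludes singularities by a blow-up argument and White's regularity theorem. Smoothness of the limit comes from a Bernstein theorem and Allard's interior and boundary theorems. Martinazzi [10] gives a detailed account. Ding, Jost and Xin [3] established the global $C^{1,\gamma}$ estimate for the flow, again by blow-up, and treated mean convex domains in [2]. Li and Zhou [9] use the flow on general smooth domains.

We work directly with (1.1). Let $A=D\psi(x_0)$, and measure $Df-A$ in the Hilbert–Schmidt norm. A barrier bounds it on $\partial\Omega$ by a multiple of $\sqrt n\,\delta M$, which by (1.3) is of order $1/\sqrt n$. Its square is a subsolution, so the same bound holds inside. The coefficients of (1.1) are then so close to constants that each component of $f$ satisfies a $C^{1,\alpha}$ estimate for purely linear reasons. We prove nothing about the flow itself.

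The closest earlier approach is that of Thorpe [14] for maximal graphs in semi-Euclidean space. He uses a fixed point scheme of the same kind, with linear estimates in two variables or, in general dimension, a $C^{1,\alpha}$ estimate for solutions with small $C^1$ norm. Our other tools also have classical sources:

- Barriers on a boundary strip that exploit an oscillation bound are standard, and appear for this problem in [9].
- Using the square of a small solution as a subsolution is familiar from diagonal systems [5, 7].
- Lemma 4.2 is an estimate of Cordes type [1]. We prove it in full, combining the integral identity behind the Miranda–Talenti inequality [13] with an energy growth argument in the manner of Morrey [11] and Piccinini–Spagnolo [12].

Our contribution is the observation that, with the $\sqrt n$ boundary estimate, these elementary tools cover the whole range (1.2).

Notation and the quoted linear theory are in §2. The gradient estimate is proved in §3, the Hölder estimate in §4, and Theorem A in §5.

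## 2 Preliminaries

For $n=1$ the solution is affine, so assume $n\ge2$. We write $|\cdot|$ for the operator norm of a matrix and $\|\cdot\|$ for the Hilbert–Schmidt norm. Thus $\|D^2f\|^2=\sum_{i,j}|f_{ij}|^2$. Repeated indices are summed. For an $m\times n$ matrix $P$, put

$$a(P)=(I+P^TP)^{-1}.$$

**Lemma 2.1.** *For all $P$ and $Q$ we have $\|a(P)-a(Q)\|\le\|P-Q\|$.*

*Proof.* The derivative of $a$ at $P$ in the direction $Z$ is $-aZ^T(Pa)-(Pa)^TZa$, where $a=a(P)$. If $\lambda_i$ are the singular values of $P$, then those of $Pa$ are $\lambda_i/(1+\lambda_i^2)\le\frac12$. Since $|a|\le1$, each of the two terms has Hilbert–Schmidt norm at most $\frac12\|Z\|$. □

Assume (1.3), and fix

$$A=D\psi(x_0),\qquad R=\frac1{3\sqrt n},\qquad \alpha=\frac1{2n}.$$

Since $\frac1{\sqrt2}+\frac1{3\sqrt2}<1$,

$$\|P-A\|\le R\quad\Longrightarrow\quad |P|<1\ \text{ and }\ \tfrac12I\le a(P)\le I.\tag{2.1}$$

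Let $\ell(x)=\psi(x_0)+A(x-x_0)$, and let $\psi_t=\ell+t(\psi-\ell)$ for $0\le t\le1$. For every unit vector $e\in\mathbb R^m$, the symmetric matrix $D^2(e\cdot\psi_t)$ has operator norm at most $M$. As $\Omega$ is convex, $D\psi_t$ is $M$-Lipschitz in the operator norm. Also $D\psi_t(x_0)=A$, so

$$\|D\psi_t-A\|\le\sqrt n\,\delta M\le R\quad\text{on }\overline\Omega.\tag{2.2}$$

Recall that $W^{2,2n}(\Omega)\subset C^{1,1/2}(\overline\Omega)$. We call $f\in C^\infty(\Omega)\cap W^{2,2n}(\Omega)$ *admissible* if it solves (1.1), equals $\psi_t$ on $\partial\Omega$ for some $t\in[0,1]$, and satisfies $\|Df-A\|\le R$ on $\overline\Omega$.

Besides the weak maximum principle and the Sobolev embeddings, we quote four results from [4]. In the first two, $(a^{ij})$ is a symmetric matrix function, continuous on $\overline\Omega$, with eigenvalues in $[\frac12,1]$.

**(a)** [4, Theorems 9.1, 9.13, 9.15] For $n\le p<\infty$ and $h\in L^p(\Omega)$, the equation $a^{ij}u_{ij}=h$ has a unique solution $u\in W^{2,p}\cap W_0^{1,p}$. It satisfies $\|u\|_{W^{2,p}}\le C\|h\|_{L^p}$, where $C$ depends only on $p$, $\Omega$ and a modulus of continuity of $a^{ij}$.

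**(b)** [4, Theorems 6.19, 9.19] If $a^{ij}\in C^{k,\gamma}(\overline\Omega)$, $k\ge0$, $0<\gamma<1$, and $\partial\Omega$ and the boundary values are $C^{k+2,\gamma}$, then a $W^{2,p}$ solution of $a^{ij}u_{ij}=0$ lies in $C^{k+2,\gamma}(\overline\Omega)$. Without boundary hypotheses, $a^{ij}\in C^{k,\gamma}_{\rm loc}(\Omega)$ gives $u\in C^{k+2,\gamma}_{\rm loc}(\Omega)$.

**(c)** [4, Theorem 7.19] If $w\in W^{1,2}(B_1)$ and $\int_{B_r(y)}|Dw|^2\le K^2r^{n-2+2\alpha}$ for all balls $B_r(y)\subset B_1$, then the Hölder seminorm $[w]_{\alpha;B_{1/2}}$ is at most $C(n)K$.

**(d)** [4, Corollary 11.2] A continuous map of a closed ball in a Banach space into itself has a fixed point if its image is precompact.

## 3 Gradient estimates

In this section $f$ is admissible and $L=a^{ij}(Df)\,\partial_i\partial_j$. By (2.1), the coefficient matrix of $L$ has eigenvalues in $[\frac12,1]$.

**Lemma 3.1.** *On $\partial\Omega$ we have $\|Df-D\psi_t\|\le\sqrt{2n}\,\delta M$.*

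*Proof.* Choose Euclidean coordinates in which the given boundary point is $0$ and $\Omega\subset\{x_n>0\}$. For a unit vector $e\in\mathbb R^m$, put

$$u(x)=e\cdot\big(f(x)-\psi_t(0)-D\psi_t(0)x\big).$$

Then $Lu=0$, and Taylor's formula gives $u\le\frac M2|x|^2$ on $\partial\Omega$. By the maximum principle, $u\le\frac M2\delta^2$ in $\Omega$.

Set $s=\delta/\sqrt{2n}$ and

$$b(x)=\tfrac M2|x|^2+nM\,x_n(2s-x_n).$$

Then $Lb=M(\operatorname{tr}a-2n\,a^{nn})\le0$. On $\partial\Omega\cap\{x_n\le s\}$ we have $b\ge\frac M2|x|^2\ge u$. On $\overline\Omega\cap\{x_n=s\}$ we have $b\ge nMs^2=\frac M2\delta^2\ge u$. Hence $u\le b$ in $\Omega\cap\{x_n<s\}$. Both functions vanish at $0$, so

$$e\cdot\partial_n(f-\psi_t)(0)=\partial_nu(0)\le\partial_nb(0)=\sqrt{2n}\,\delta M.$$

The vector $e$ is arbitrary, and the tangential derivatives of $f-\psi_t$ vanish at $0$. The lemma follows. □

**Proposition 3.2.** *Every admissible $f$ satisfies $\max_{\overline\Omega}\|Df-A\|<R$.*

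*Proof.* By Lemma 3.1, (2.2) and (1.3),

$$\|Df-A\|\le(1+\sqrt2)\sqrt n\,\delta M\le\frac{1+\sqrt2}{8\sqrt n}<R\quad\text{on }\partial\Omega.$$

It remains to show that $w=\frac12\|Df-A\|^2$ satisfies $Lw\ge0$. Differentiating (1.1) gives $Lf_k=-\partial_k\big(a^{ij}(Df)\big)f_{ij}$. By Lemma 2.1,

$$|Lf_k|\le\|Df_k\|\,\|D^2f\|.$$

Let $A_k$ be the $k$-th column of $A$. The Cauchy–Schwarz inequality now yields

$$Lw=a^{ij}f_{ki}\cdot f_{kj}+(f_k-A_k)\cdot Lf_k\ \ge\ \big(\tfrac12-\|Df-A\|\big)\|D^2f\|^2\ \ge\ 0.\qquad\square$$

## 4 Hölder estimates for the gradient

The two lemmas below concern scalar functions on Euclidean balls.

**Lemma 4.1.** *Let $v\in W^{2,2}(B_1)$ and $E(r)=\int_{B_r}\|D^2v\|^2$. For almost every $r\in(0,1)$,*

$$E(r)\le\int_{B_r}(\Delta v)^2+\frac r{n-1}E'(r).$$

*Proof.* We may assume that $v$ is smooth. Indeed, if smooth functions converge to $v$ in $W^{2,2}$, then along a subsequence their Hessians converge in $L^2(\partial B_r)$ for almost every $r$. By scaling, it then suffices to treat $r=1$, with $v$ smooth on $\overline{B_1}$.

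For vector fields $X$ and $Z$, consider the symmetric bilinear expression

$$q(X,Z)=\partial_iX^j\,\partial_jZ^i-\operatorname{div}X\operatorname{div}Z=\partial_j\big(Z^i\partial_iX^j-Z^j\operatorname{div}X\big).$$

Its integral over $B_1$ vanishes if $Z=0$ on $\partial B_1$. Let $X=Dv$, and let $Y$ be the componentwise harmonic field that equals $X$ on $\partial B_1$. Then $\int_{B_1}q(X+Y,X-Y)=0$, so

$$\int_{B_1}\big(\|D^2v\|^2-(\Delta v)^2\big)=\int_{B_1}q(X,X)=\int_{B_1}q(Y,Y)\le\int_{B_1}\|DY\|^2.$$

Expand $Y=\sum_kY_k$ in homogeneous harmonic polynomials of degree $k$, and put $c_k=\int_{\partial B_1}|Y_k|^2$. Writing $\nabla$ for the tangential derivative on the sphere, we have

$$\int_{B_1}\|DY\|^2=\sum_kk\,c_k\le\frac1{n-1}\sum_kk(k+n-2)\,c_k=\frac1{n-1}\int_{\partial B_1}\|\nabla Y\|^2.$$

Finally, $\|\nabla Y\|=\|\nabla X\|\le\|D^2v\|$ on $\partial B_1$. □

**Lemma 4.2.** *Suppose that $v\in W^{2,2}(B_{3\rho})$ satisfies $|v|+|Dv|\le K$ and*

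$$(\Delta v)^2\le\tfrac1n\|D^2v\|^2+K^2\quad\text{almost everywhere}.\tag{4.1}$$

*Then $[Dv]_{\alpha;B_{\rho/2}}\le C(n,\rho)K$.*

*Proof.* By scaling, take $\rho=1$. Let $\eta\in C_c^\infty(B_3)$ equal $1$ on $B_2$. Integration by parts gives $\|D^2(\eta v)\|_{L^2}=\|\Delta(\eta v)\|_{L^2}$, and hence

$$\|\eta D^2v\|_{L^2}\le\|\eta\Delta v\|_{L^2}+CK\le n^{-1/2}\|\eta D^2v\|_{L^2}+CK.$$

Since $n\ge2$, it follows that $\int_{B_2}\|D^2v\|^2\le CK^2$.

For $y\in B_1$ and $0<r\le1$, let $E(r)=\int_{B_r(y)}\|D^2v\|^2$. This function is absolutely continuous. Lemma 4.1 and (4.1) give

$$\mu E(r)\le rE'(r)+CK^2r^n,\qquad \mu=(n-1)\Big(1-\frac1n\Big)=n-2+2\alpha.$$

Therefore $(r^{-\mu}E)'\ge-CK^2r^{n-\mu-1}\ge-CK^2$. Integrating from $r$ to $1$, we obtain $E(r)\le CK^2r^{n-2+2\alpha}$. Now apply (c) to the components of $Dv$. □

**Proposition 4.3.** *There is a constant $\Lambda$, depending only on $\Omega$, $\psi$ and $x_0$, such that $[Df]_{\alpha;\Omega}<\Lambda$ for every admissible $f$.*

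*Proof.* Let $u$ be a component of $f-\psi_t$. It vanishes on $\partial\Omega$. By (2.2), $|Du|\le2R\le1$, and so $|u|\le\delta$. Put $G=I+A^TA$, so that $G^{-1}=a(A)$ and $|G|\le\frac32$. By (1.1) and Lemma 2.1,

$$|\operatorname{tr}(G^{-1}D^2u)|\le R\,\|D^2u\|+nM.\tag{4.2}$$

Fix $z\in\overline\Omega$. We choose a $C^2$ diffeomorphism $\Phi$ from a small neighborhood $U$ of $z$ onto a ball $B_{3\rho}$, with

$$\Phi(z)=0,\qquad D\Phi(z)=OG^{1/2},\quad O\text{ orthogonal}.$$

If $z\in\Omega$, take $\Phi(x)=G^{1/2}(x-z)$ and $U\subset\Omega$. If $z\in\partial\Omega$, follow this map by a rotation, so that $\Omega$ becomes locally $\{y_n>h(y')\}$ with $h(0)=0$ and $Dh(0)=0$. Then apply $y\mapsto(y',y_n-h(y'))$. In this case $\Phi(U\cap\Omega)$ is the upper half of $B_{3\rho}$.

Write $u=v\circ\Phi$ and $J=D\Phi$. The function $|v|+|Dv|$ and the matrix $D^2u-J^T(D^2v)J$ are bounded independently of $f$. So (4.2) gives

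$$|\Delta v|\le\Big(\|I-JG^{-1}J^T\|+R\,|J|^2\Big)\|D^2v\|+C.$$

At $z$ the factor in parentheses equals $R|G|\le\frac1{2\sqrt n}$. This factor is continuous and does not involve $f$. We decrease $\rho$ so that it is at most $\frac1{\sqrt{2n}}$ throughout $U$. Squaring then gives (4.1), with $K$ independent of $f$.

If $z\in\partial\Omega$, extend $v$ to $B_{3\rho}$ as an odd function of $y_n$. Since $v=0$ on $\{y_n=0\}$, the gradient of the extension is continuous across this plane, and so the extension lies in $W^{2,2}(B_{3\rho})$. It still satisfies (4.1), because $(\Delta v)^2$ and $\|D^2v\|^2$ are even in $y_n$.

In both cases, Lemma 4.2 bounds $[Du]_\alpha$ on $\Omega\cap\Phi^{-1}(B_{\rho/2})$ independently of $f$. Finitely many of the open sets $\Phi^{-1}(B_{\rho/2})$ cover $\overline\Omega$, and $|Du|\le1$. Hence $[Du]_{\alpha;\Omega}$ is uniformly bounded. Since $D\psi_t$ is Lipschitz uniformly in $t$, the proposition follows. □

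## 5 Proof of Theorem A

*Proof.* The argument has three steps.

**1. A compact map.** On the space $C^{\alpha}(\overline\Omega;\mathbb R^{m\times n})$ we use the equivalent norm

$$N(P)=\max\Big\{\frac1R\max_{\overline\Omega}\|P\|,\ \frac1\Lambda[P]_{\alpha;\Omega}\Big\}.$$

Let $\mathcal B$ be its closed unit ball. Propositions 3.2 and 4.3 say that

$$N(Df-A)<1\quad\text{for every admissible }f.\tag{5.1}$$

For $P\in\mathcal B$, the matrix $a(A+P)$ has eigenvalues in $[\frac12,1]$ by (2.1). Its $\alpha$-Hölder seminorm is at most $\Lambda$ by Lemma 2.1. Applying (a) to each component, we obtain a unique $u_P\in W^{2,2n}(\Omega;\mathbb R^m)$ with

$$a^{ij}(A+P)\,\partial_i\partial_ju_P=0\ \text{ in }\Omega,\qquad u_P=\psi\ \text{ on }\partial\Omega.$$

Moreover, $u_P$ is bounded in $W^{2,2n}$ uniformly for $P\in\mathcal B$. Define $T(P)=Du_P-A$. The set $T(\mathcal B)$ is bounded in $C^{1/2}(\overline\Omega)$, hence precompact in $C^\alpha(\overline\Omega)$. The map $T$ is also continuous. Indeed, the estimate in (a), applied to

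$$a^{ij}(A+P)\,\partial_i\partial_j(u_P-u_Q)=\big(a^{ij}(A+Q)-a^{ij}(A+P)\big)\,\partial_i\partial_ju_Q,$$

gives $\|u_P-u_Q\|_{W^{2,2n}}\le C\max_{\overline\Omega}\|P-Q\|$.

**2. Existence.** By (d), the map

$$P\longmapsto \frac{T(P)}{\max\{1,N(T(P))\}}$$

has a fixed point $P\in\mathcal B$. Thus $P=t\,T(P)$ for some $t\in(0,1]$, and $N(P)=1$ if $t<1$. Put

$$f=\ell+t(u_P-\ell).$$

Then $Df=A+P$, so $f$ solves (1.1), with $f=\psi_t$ on $\partial\Omega$ and $\|Df-A\|\le R$. The coefficients $a(Df)$ are Hölder continuous, and repeated use of (b) gives $f\in C^\infty(\Omega)$. Therefore $f$ is admissible. By (5.1) we have $N(P)<1$, which forces $t=1$. So $f=\psi$ on $\partial\Omega$, and $|Df|<1$ by (2.1).

**3. Regularity up to the boundary.** The map $f-\psi$ vanishes on $\partial\Omega$ and solves a linear equation with continuous coefficients and bounded right-hand side. By the existence and uniqueness in (a), it lies in $W^{2,p}(\Omega)$ for every finite $p$. Hence $f\in C^{1,\gamma}(\overline\Omega)$ for every $\gamma<1$. If $\partial\Omega$ and $\psi$ are smooth, repeated use of (b) gives $f\in C^\infty(\overline\Omega)$. □
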